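# An Elementary Proof of the Hyperbolic Kadison-Singer Type Theorems

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang and Zhang extended two forms of the Kadison-Singer theorem from determinants to hyperbolic polynomials: the "four deviations" theorem for independent random variables, and the theorem for strongly Rayleigh distributions. Their proofs use interlacing families, stability preservers and the multivariate barrier method.

We derive both theorems from one short induction that needs none of these tools. It uses only that a function which is affine on a segment and positive at both ends has no zero in between. The bounds also improve:

- For independent variables, $4\sigma$ becomes $2\sqrt2\,\sigma$.
- For strongly Rayleigh distributions, $4\epsilon+2\epsilon^2$ becomes $4\epsilon$.

A separate short reduction removes the rank-one hypothesis from both theorems.

## 1 Introduction

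The problem of Kadison and Singer [KS59] was recast as a discrepancy question by Weaver [Wea04] and solved by Marcus, Spielman and Srivastava [MSS15]. They showed that if $\sum_i u_iu_i^*=I$ and $\|u_i\|^2\le\epsilon$, then some signs $s_i$ satisfy $\|\sum_i s_iu_iu_i^*\|=O(\sqrt\epsilon)$.

Two later theorems broaden this statement. The first replaces isotropy by a bound on the variance.

**Theorem 1.1** ([KLS20]). *For any $u_1,\dots,u_n\in\mathbb C^m$, there are signs with $\|\sum_i s_iu_iu_i^*\|\le4\|\sum_i(u_iu_i^*)^2\|^{1/2}$.*

The second allows dependent choices. A distribution $\mu$ on subsets of $[n]$ is *strongly Rayleigh* if $g_\mu(z)=\sum_S\mu(S)\prod_{i\in S}z_i$ is nonzero whenever every $z_i$ has positive imaginary part. It is *homogeneous* if $g_\mu$ is homogeneous.

**Theorem 1.2** ([AO14]). *Let $\mu$ be homogeneous and strongly Rayleigh, with marginals at most $\epsilon_1$. Suppose $\sum_iu_iu_i^*=I$ and $\|u_i\|^2\le\epsilon_2$, and put $\epsilon=\epsilon_1+\epsilon_2$. Then some $S$ in the support of $\mu$ has $\|\sum_{i\in S}u_iu_i^*\|\le4\epsilon+2\epsilon^2$.*

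Zhang and Zhang [ZZ23] proved both theorems with the determinant replaced by an arbitrary hyperbolic polynomial. Each of their proofs builds an interlacing family, expresses its average through differential operators, proves that the average is real-rooted, and bounds its largest root with barrier functions. The conclusions, however, only say that a point lies in a cone. This suggests a question:

> *Can these theorems be proved by following the cone itself, without studying the roots of an averaged polynomial?*

### 1.1 Our results

We show that they can. We first fix the terminology.

A homogeneous polynomial $h\in\mathbb R[x_1,\dots,x_m]$ of degree $d\ge1$ is *hyperbolic* with respect to $e$ if $h(e)>0$ and, for every $x\in\mathbb R^m$,
$$h(te-x)=h(e)\prod_{j=1}^d\bigl(t-\lambda_j(x)\bigr)$$
with real *eigenvalues* $\lambda_j(x)$. The trace $\operatorname{tr}_h[x]$ is their sum, the rank is the number of nonzero ones, and $\|x\|_h=\max_j|\lambda_j(x)|$. The cones $\Gamma^h_{++}$ and $\Gamma^h_+$ consist of the vectors whose eigenvalues are all positive and all nonnegative, respectively.

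**Theorem 1.3** (Main Result I). *Let $h$ be hyperbolic with respect to $e$, and let $v_1,\dots,v_n\in\Gamma^h_+$. Let $\xi_1,\dots,\xi_n$ be independent real random variables with means $\mu_i$ and finite variances $\tau_i^2$. Put $\sigma^2=\|\sum_i\tau_i^2\operatorname{tr}_h[v_i]\,v_i\|_h$. Then*
$$\Pr\Big[\,\Big\|\sum_{i=1}^n(\xi_i-\mu_i)v_i\Big\|_h\le2\sqrt2\,\sigma\Big]>0.$$

**Theorem 1.4** (Main Result II). *Let $h$ be hyperbolic with respect to $e$. Let $v_1,\dots,v_n\in\Gamma^h_+$ satisfy $\sum_iv_i=e$ and $\operatorname{tr}_h[v_i]\le\epsilon_2$. Let $\mu$ be a homogeneous strongly Rayleigh distribution on subsets of $[n]$, with marginals at most $\epsilon_1$. Then some $S$ in the support of $\mu$ has*
$$\Big\|\sum_{i\in S}v_i\Big\|_h\le4(\epsilon_1+\epsilon_2).$$

The formal main theorems of [ZZ23], Theorems B.1 and C.1 there, assume that each $v_i$ has rank at most one. In that case $\operatorname{tr}_h[v_i]=\|v_i\|_h$, so Theorems 1.3 and 1.4 contain them, with smaller bounds.

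For rank one, the only result we quote is Gårding's classical theorem on hyperbolicity cones. The extension to higher rank also quotes the Grace–Walsh–Szegő theorem.

## 2 Related work

**Interlacing proofs.** Our induction keeps the outline of [MSS15]: average out one random variable at a time, and pay for each with a shift. Multiplying two polynomials and shifting in proportion to the trace comes from [KLS20]. Taking $g_\mu$ as the second factor comes from [AO14].

Bownik, Casazza, Marcus and Speegle [BCMS19] exploited degree two in each variable to get the bound $2\sqrt{2\epsilon(1-2\epsilon)}$ for isotropic vectors and small $\epsilon$. Our constant agrees with theirs as $\epsilon\to0$. Xie, Xu and Zhu [XXZ20] lowered the constant in Theorem 1.1 to $3$. All of these proofs use interlacing and barrier functions.

**Proofs without interlacing.** Polynomial-time algorithms for matrices appeared in 2026 [EJ26, Kat26, SY26, JSS26]. The proof of Ezeunala and Jiang [EJ26], for example, analyses the Hessian of a potential defined by a semidefinite program.

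Akbas and Sra [AS26] obtain Kadison-Singer from a lower bound on an expected truncated determinant. Their proof rests on a Gaussian estimate from their work on Matrix Spencer and on a signing theorem from the solution of the Komlós conjecture. Our Proposition B.5 also bounds the expectation of a truncated polynomial, but does so directly. Our proof gives no efficient algorithm.

**Gårding polynomials.** Fang and Ma [FM26] introduced polynomials that have an upward closed positivity region, and developed a theory of operators preserving them. Definition A.3 is their notion in the multi-affine case. We prove the few properties we need.

**Higher rank.** Rank restrictions were removed by Cohen [Coh16] for the theorem of [MSS15], by Brändén [Brä18] for its hyperbolic version, and by Bownik [Bow23] for Theorem 1.1. Like theirs, our reduction compares the original polynomial with a multi-affine one.

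## 3 Proof Overview

### 3.1 Hyperbolic deviations

Take the $\xi_i$ centered and the $v_i$ of rank one, and consider
$$F(z,w)=h\Big(e+\sum_iz_iv_i\Big)\,h\Big(e+\sum_iw_iv_i\Big).$$
Let $K$ be the region where both arguments lie in the open cone. We want $(a+\xi,\,a-\xi)\in K$ for a small deterministic shift $a$.

**One rule.** The polynomial $F$ is affine in each coordinate and vanishes on $\partial K$. So a point that differs from a point of $K$ in one coordinate belongs to $K$ as soon as $F$ is positive there.

**Averaging out a variable.** Averaging $F$ over $\xi_n$ gives a new polynomial with a new region of the same kind. The average depends only on the mean and variance of $\xi_n$. At any point of the new region, we may therefore compute it with a two-point distribution that stays inside $K$. This observation replaces both interlacing and the preservation of stability.

**Keeping the axes.** The new region contains as much of each remaining negative coordinate axis as the old one did. This is the geometric content of the barrier bound in [MSS15]. Here it follows from one identity and two uses of the rule.

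### 3.2 Strongly Rayleigh distributions

The argument allows the two factors of $F$ to be different hyperbolic polynomials. We take $g_\mu$ as the second factor and choose a random set $T$ with *independent* entries. The first cone forces $\sum_{i\in T}v_i$ to be small. The second forces $T$ to contain a set in the support of $\mu$. No second induction is needed.

**Roadmap.** Appendix A collects basic facts. Appendix B contains the induction and proves Theorem 1.3 for rank one. Appendix C deduces Theorem 1.4 for rank one. Appendix D removes the rank hypothesis, and Appendix E gives two examples.

## A Preliminaries

**Notation.** Inequalities between vectors are coordinatewise. We write $\mathbf 1$ for the all-ones vector, $\mathbf 1_j$ for the $j$-th basis vector, and $D_v$ for the derivative in direction $v$. A polynomial is *multi-affine* if it has degree at most one in each variable.

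### A.1 Hyperbolic polynomials

**Fact A.1** (Gårding [Går59]). *The set $\Gamma^h_{++}$ is an open convex cone with closure $\Gamma^h_+$, and $h$ is hyperbolic with respect to each point of $\Gamma^h_{++}$.*

In particular, $\Gamma^h_{++}+\Gamma^h_+\subseteq\Gamma^h_{++}$. Three further properties follow from the definition of the eigenvalues:

- $h>0$ on $\Gamma^h_{++}$, and $h=0$ on $\Gamma^h_+\setminus\Gamma^h_{++}$.
- $\|x\|_h<r$ if and only if $re+x$ and $re-x$ both lie in $\Gamma^h_{++}$.
- $\operatorname{tr}_h[v]=D_vh(e)/h(e)$, so the trace is linear.

The next fact is standard, and we prove it for completeness.

**Fact A.2.** *If $v\in\Gamma^h_+$ has rank at most one, then $t\mapsto h(x+tv)$ is affine for every $x$.*

*Proof.* For $x,u\in\Gamma^h_{++}$, the polynomial $s\mapsto h(x+su)$ is real-rooted and positive on $[0,\infty)$. Its coefficients are therefore nonnegative, so $h(x)\le h(x+u)$.

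Given $x\in\Gamma^h_{++}$, take $c>\|x\|_h$. For all $t\ge0$,
$$0<h(x+tv)\le h(ce+tv)=h(e)\,c^{d-1}\bigl(c+t\operatorname{tr}_h[v]\bigr).$$
So $h(x+tv)$ has degree at most one in $t$. Thus the polynomial $D_v^2h$ vanishes on an open set, and hence everywhere. ∎

### A.2 Gårding pairs

**Definition A.3.** A *Gårding pair* $(F,K)$ on $\mathbb R^N$ consists of a real multi-affine polynomial $F$ and an open set $K$ such that:

1. $K$ is upward closed: if $x\in K$ and $x'\ge x$, then $x'\in K$.
2. $F>0$ on $K$, and $F=0$ on $\partial K$.

We write $F_+$ for the function equal to $F$ on $K$ and to $0$ elsewhere.

**Lemma A.4.** *Let $(F,K)$ be a Gårding pair.*

*(a) All derivatives $\partial_jF$ and $\partial_j\partial_kF$ are nonnegative on $\overline K$, and $F_+$ is nondecreasing in each coordinate.*

*(b) Suppose $x$ differs from a point of $K$ in at most one coordinate. If $F(x)>0$, then $x\in K$. Equivalently, $F(x)\le F_+(x)$.*

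*Proof.* (a) Let $x\in K$ and $j\ne k$. The polynomials $F(x+s\mathbf 1_j)$ and $F(x+s\mathbf 1_j+s\mathbf 1_k)$ have degree at most one and two in $s$, and are positive for $s\ge0$. So their coefficients of $s$ and $s^2$, respectively, are nonnegative. These coefficients are $\partial_jF(x)$ and $\partial_j\partial_kF(x)$. Continuity extends the inequalities to $\overline K$. Since $K$ is upward closed and $F_+\ge0$, monotonicity follows.

(b) On the segment joining the two points, $F$ is affine and positive at both ends. So the segment does not meet $\partial K$, and it stays in $K$. ∎

## B The Theorem for Standard Deviations

Both main results follow from the next theorem, which this section proves.

**Theorem B.1** (Two cones). *Let $h$ and $g$ be hyperbolic with respect to $e$ and $f$, respectively. Let $v_i\in\Gamma^h_+$ and $u_i\in\Gamma^g_+$ have rank at most one, for $i\in[n]$. Let $\xi_1,\dots,\xi_n$ be independent, with mean zero and variances $\tau_i^2$. Suppose $a_i,b_i>0$ satisfy*
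$$a_i\ge2\tau_i^2\operatorname{tr}_g[u_i],\qquad b_i\ge2\tau_i^2\operatorname{tr}_h[v_i].$$
*Then, with positive probability,*
$$e+\sum_i(a_i+\xi_i)v_i\in\Gamma^h_{++}\quad\text{and}\quad f+\sum_i(b_i-\xi_i)u_i\in\Gamma^g_{++}.$$

Sections B.1 and B.2 treat one random variable. Section B.3 runs the induction, and Section B.4 returns to hyperbolic polynomials.

### B.1 Averaging out one random variable

Fix a Gårding pair $(F,K)$ on $\mathbb R^N\times\mathbb R\times\mathbb R$, and write
$$F(y,z,w)=A(y)+B(y)z+C(y)w+D(y)zw.$$
Fix $a,b>0$ and a random variable $\xi$ with mean zero and variance $\tau^2$. Define
$$G(y)=\mathbb E\,F(y,a+\xi,b-\xi)=F(y,a,b)-\tau^2D(y),$$
$$L=\{y:\ (y,a,b)\in K\text{ and }G(y)>0\}.$$
Note that $G$ and $L$ depend on $\xi$ only through $\tau$.

**Lemma B.2.** *$(G,L)$ is a Gårding pair, and $\mathbb E\,F_+(y,a+\xi,b-\xi)\ge G_+(y)$ for every $y$.*

*Proof.* Let $y\in L$ and $s\in\mathbb R$. The point $(y,a+s,b-s)$ differs in at most one coordinate from $(y,a+|s|,b+|s|)\in K$. By Lemma A.4(b),
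$$F(y,a+s,b-s)>0\ \Longrightarrow\ (y,a+s,b-s)\in K.\tag{1}$$
So $F_+\ge F$ at all these points, and taking expectations gives the inequality for $y\in L$. For $y\notin L$, the inequality is trivial.

Clearly $G$ is multi-affine, $L$ is open, and $G>0$ on $L$. Two conditions remain.

*$G$ vanishes on $\partial L$.* Let $y\in\partial L$. Then $(y,a,b)\in\overline K$, so $D(y)\ge0$ by Lemma A.4(a). Hence $F(y,a,b)\ge G(y)\ge0$. If $G(y)>0$, then $(y,a,b)\notin\partial K$, so $(y,a,b)\in K$ and $y\in L$. This is impossible because $L$ is open.

*$L$ is upward closed.* Let $y\in L$ and put $\varphi(s)=F(y,a+s,b-s)$. For $r>0$, let $\eta_r$ be the mean-zero random variable with values in $\{r,-\tau^2/r\}$. Its variance is $\tau^2$, so $\mathbb E\,\varphi(\eta_r)=G(y)>0$. Therefore the open sets
$$\{r>0:\varphi(r)>0\}\quad\text{and}\quad\{r>0:\varphi(-\tau^2/r)>0\}$$
cover $(0,\infty)$. Since $\varphi(0)>0$, the first contains all small $r$ and the second contains all large $r$. By connectedness, some $r$ lies in both.

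For this $r$, (1) shows that $(y,a+\eta_r,b-\eta_r)$ always lies in $K$. The same then holds with any $y'\ge y$ in place of $y$, so
$$G(y')=\mathbb E\,F(y',a+\eta_r,b-\eta_r)>0.$$
Also $(y',a,b)\in K$, and thus $y'\in L$. ∎

### B.2 Keeping the coordinate axes

We continue with the notation of Section B.1.

**Lemma B.3.** *Suppose $K$ contains $(0,-\ell,0)$ for $0\le\ell<2\tau^2/b$, and contains $(0,0,-\ell)$ for $0\le\ell<2\tau^2/a$. Let $y$ have at most one nonzero coordinate, and suppose $(y,0,0)\in K$. Then $y\in L$ and $G(y)\ge F(y,0,0)$.*

*Proof.* We have $(y,a,b)\in K$ and $A(y)=F(y,0,0)>0$. So it is enough to prove $G(y)\ge A(y)$. With $t=\tau^2/(ab)-1$,
$$G-A=aB+bC-t\,ab\,D.$$
If $t\le0$, the right side is nonnegative at $y$, by Lemma A.4(a) at the point $(y,0,0)$. So assume $t>0$. Expanding $F$ gives the identity
$$F(y,-ta,-tb)=A(y)-t\bigl(G(y)-A(y)\bigr).\tag{2}$$
It remains to show that the left side of (2) is at most $A(y)$.

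Since $ta<\tau^2/b$ and $tb<\tau^2/a$, the points $(0,-2ta,0)$ and $(0,0,-2tb)$ lie in $K$. In particular $D(0)\ge0$, and
$$F(0,-ta,-tb)=\tfrac12F(0,-2ta,0)+\tfrac12F(0,0,-2tb)+t^2ab\,D(0)>0.$$
The point $(0,-ta,-tb)$ differs in one coordinate from $(0,-ta,0)\in K$, so it lies in $K$ by Lemma A.4(b).

In turn, $(y,-ta,-tb)$ differs from $(0,-ta,-tb)$ in at most one coordinate. Parts (b) and (a) of Lemma A.4 now give
$$F(y,-ta,-tb)\le F_+(y,-ta,-tb)\le F_+(y,0,0)=A(y).\qquad∎$$

### B.3 The induction

**Definition B.4.** Let $a_i,b_i>0$ and $\tau_i\ge0$ be given for $i\in[n]$. A set $K\subseteq\mathbb R^{2n}$, with coordinates $z_1,w_1,\dots,z_n,w_n$, *has room* if it contains the origin and, for each $i$, the points
$$-\ell\,\mathbf 1_{z_i}\quad(0\le\ell<2\tau_i^2/b_i)\qquad\text{and}\qquad-\ell\,\mathbf 1_{w_i}\quad(0\le\ell<2\tau_i^2/a_i).$$

**Proposition B.5.** *Let $(F,K)$ be a Gårding pair on $\mathbb R^{2n}$ such that $K$ has room. Let $\xi_1,\dots,\xi_n$ be independent, with mean zero and variances $\tau_i^2$. Then*
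$$\mathbb E\,F_+(a_1+\xi_1,\,b_1-\xi_1,\,\dots,\,a_n+\xi_n,\,b_n-\xi_n)\ge F(0)>0.$$
*In particular, this random point lies in $K$ with positive probability.*

*Proof.* For $n=0$ there is nothing to prove. For $n\ge1$, form $(G,L)$ from the last two coordinates, using $a_n$, $b_n$ and $\xi_n$. It is a Gårding pair by Lemma B.2. By Lemma B.3, $L$ has room and $G(0)\ge F(0)$.

Let $Y$ be the first $2n-2$ coordinates of the random point. It is independent of $\xi_n$. Lemma B.2 and the induction hypothesis give
$$\mathbb E\,F_+(Y,a_n+\xi_n,b_n-\xi_n)\ge\mathbb E\,G_+(Y)\ge G(0)\ge F(0).\qquad∎$$

### B.4 Proofs of Theorems B.1 and 1.3

*Proof of Theorem B.1.* Put
$$F(z,w)=h\Big(e+\sum_iz_iv_i\Big)\,g\Big(f+\sum_iw_iu_i\Big).$$
Let $K$ be the set of $(z,w)$ for which both arguments lie in their open cones.

By Fact A.2, $F$ is multi-affine. By Fact A.1, $K$ is open and upward closed. On $K$ both factors are positive. On $\partial K$ one argument lies on the boundary of its cone, so $F=0$. Thus $(F,K)$ is a Gårding pair, and $0\in K$.

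If $0\le\ell<2\tau_i^2/b_i$, every eigenvalue of $e-\ell v_i$ is at least $1-\ell\operatorname{tr}_h[v_i]>0$. The same argument applies to $f-\ell u_i$ for $0\le\ell<2\tau_i^2/a_i$. So $K$ has room, and Proposition B.5 applies. ∎

*Proof of Theorem 1.3 for rank at most one.* Put
$$X=\sum_i(\xi_i-\mu_i)v_i,\qquad V=\sum_i\tau_i^2\operatorname{tr}_h[v_i]\,v_i.$$
An index with $\tau_i=0$ almost surely contributes nothing. If $\operatorname{tr}_h[v_i]=0$, then $\pm v_i\in\Gamma^h_+$, so adding a multiple of $v_i$ does not change any norm. Discard both kinds of indices. If none remain, we are done. Otherwise $\operatorname{tr}_h[V]>0$, so $\sigma>0$.

Set $\rho=\sqrt2\,\sigma$. Apply Theorem B.1 with $g=h$ and $f=e$, the vectors $v_i/\rho$ in both cones, the variables $\xi_i-\mu_i$, and
$$a_i=b_i=2\tau_i^2\operatorname{tr}_h[v_i]/\rho.$$
With positive probability, both of the vectors
$$e+V/\sigma^2\pm X/\rho$$
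lie in $\Gamma^h_{++}$. Adding $e-V/\sigma^2\in\Gamma^h_+$ gives $2e\pm X/\rho\in\Gamma^h_{++}$. Hence $\|X\|_h<2\rho=2\sqrt2\,\sigma$. ∎

## C The Theorem for Strongly Rayleigh Distributions

*Proof of Theorem 1.4 for rank at most one.* Let $g=g_\mu$ have degree $k$. If $k=0$, take $S=\emptyset$. Otherwise $\epsilon_1>0$. Also $\epsilon_2>0$, because $\sum_iv_i=e$.

For real $x$, the polynomial $t\mapsto g(t\mathbf 1-x)$ has real coefficients and no root with positive imaginary part. So $g$ is hyperbolic with respect to $\mathbf 1$. Moreover,
$$g(t\mathbf 1-\mathbf 1_i)=t^{k-1}\Big(t-\Pr_{S\sim\mu}[i\in S]\Big).$$
Thus $\mathbf 1_i$ lies in $\Gamma^g_+$, with rank at most one and trace at most $\epsilon_1$.

Fix $p\in(0,1)$, and let $\beta_1,\dots,\beta_n$ be independent Bernoulli variables with mean $p$. Apply Theorem B.1 with $f=\mathbf 1$, the vectors $v_i/(4\epsilon_2)$ in the first cone, and
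$$u_i=\frac2p\,\mathbf 1_i,\qquad\xi_i=p-\beta_i,\qquad a_i=4\epsilon_1,\qquad b_i=\frac p2.$$
The hypotheses hold because $\tau_i^2\le p$. We obtain an outcome $\beta$, with $T=\{i:\beta_i=1\}$, for which
$$(4\epsilon_1+4\epsilon_2+p)\,e-\sum_{i\in T}v_i\in\Gamma^h_{++}\qquad\text{and}\qquad\frac2p\,\beta\in\Gamma^g_{++}.$$
Here we multiplied the first vector by $4\epsilon_2$ and used $\sum_iv_i=e$.

The second inclusion gives $\Pr_{S\sim\mu}[S\subseteq T]=g(\beta)>0$. So $T$ contains a set $S$ in the support of $\mu$. Add $\sum_{i\in T\setminus S}v_i\in\Gamma^h_+$ to the first inclusion. Since $\sum_{i\in S}v_i\in\Gamma^h_+$, this yields
$$\Big\|\sum_{i\in S}v_i\Big\|_h<4(\epsilon_1+\epsilon_2)+p.$$
The support of $\mu$ is finite, so letting $p\to0$ proves the theorem. ∎

This completes the proof of both main theorems of [ZZ23].

## D Vectors of Arbitrary Rank

The deductions of Theorems 1.3 and 1.4 used the rank hypothesis only to invoke Theorem B.1. We remove it from that theorem by polarization.

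**Fact D.1** (Grace–Walsh–Szegő; see [RS02]). *Let $P$ be a symmetric multi-affine polynomial with complex coefficients, and let $\zeta_1,\dots,\zeta_d$ lie in the closed upper half-plane. Then $P(\zeta_1,\dots,\zeta_d)=P(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane.*

**Lemma D.2.** *Let $v_1,\dots,v_n\in\Gamma^h_+$. There are a polynomial $H$, hyperbolic with respect to some $\tilde e$, and vectors $\tilde v_i\in\Gamma^H_+$ of rank at most one with $\operatorname{tr}_H[\tilde v_i]=\operatorname{tr}_h[v_i]$, such that for all $c\in\mathbb R^n$,*
$$\tilde e+\sum_ic_i\tilde v_i\in\Gamma^H_{++}\ \Longrightarrow\ e+\sum_ic_iv_i\in\Gamma^h_{++}.$$

*Proof.* Let $Z=(z_{ij})$ be an $n\times d$ array of variables. In the expansion of $h(x+\sum_iz_iv_i)$, replace each power $z_i^k$ by the average of the products of $k$ distinct entries of row $i$. Call the result $H(x,Z)$. It is homogeneous of degree $d$, and it is symmetric and multi-affine in each row. When each row $i$ is constant with value $z_i$, it equals $h(x+\sum_iz_iv_i)$.

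Put $\tilde e=(e,0)$, so that $H(\tilde e)=h(e)>0$. Let $(x,Z)$ be real and $\operatorname{Im}t>0$. Applying Fact D.1 to one row at a time gives
$$H(te-x,-Z)=h\Big(te-x+\sum_i\zeta_iv_i\Big),\qquad\operatorname{Im}\zeta_i\ge0.$$
The argument on the right has imaginary part in $\Gamma^h_{++}$. By Fact A.1, $h$ is hyperbolic in that direction, so the value is nonzero. Hence $H$ is hyperbolic with respect to $\tilde e$.

Let $\tilde v_i$ have $z_{i1}=d$ and all other coordinates zero. Then
$$H(t\tilde e-\tilde v_i)=h(te)-D_{v_i}h(te)=h(e)\,t^{d-1}\bigl(t-\operatorname{tr}_h[v_i]\bigr).$$
So $\tilde v_i$ lies in $\Gamma^H_+$ and has the stated rank and trace.

Finally, suppose $\tilde e+\sum_ic_i\tilde v_i\in\Gamma^H_{++}$. Cyclic shifts of the columns of $Z$ preserve $H$ and $\tilde e$, and therefore preserve this convex cone. The average of the $d$ shifts of our point is $(e,Z')$, where row $i$ of $Z'$ is constant with value $c_i$. So $(e,Z')\in\Gamma^H_{++}$. Its eigenvalues are exactly those of $e+\sum_ic_iv_i$. ∎

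Apply Lemma D.2 to both families in Theorem B.1, and then apply that theorem to the lifted vectors. This proves Theorem B.1 without the rank hypothesis. Theorems 1.3 and 1.4 follow as stated.

## E Examples and Discussion

**Determinants.** Take $h=\det$ on Hermitian matrices and $v_i=u_iu_i^*$. Facts A.1 and A.2 are then elementary linear algebra, and $\operatorname{tr}[v_i]\,v_i=v_i^2$. So Lemma A.4 and Appendix B prove Theorem 1.1 from first principles, with constant $2\sqrt2$. For isotropic vectors with $\|u_i\|^2\le\epsilon$, they give signs of discrepancy at most $2\sqrt{2\epsilon}$, which is Weaver's form of the Kadison-Singer theorem.

**Why Theorem 1.4 bounds the trace.** The informal statement in the introduction of [ZZ23] omits the rank hypothesis and assumes only $\|v_i\|_h\le\epsilon_2$. Some control of the rank or trace is necessary.

Let $n=k^2$, index the coordinates by the $k$-subsets $J\subseteq[n]$, and let $h$ be the product of the coordinates, with $e=\mathbf 1$. Put $v_i(J)=1/k$ if $i\in J$, and $v_i(J)=0$ otherwise. Then $\sum_iv_i=e$ and $\|v_i\|_h=1/k$. The uniform distribution on $k$-subsets is strongly Rayleigh, with marginals $1/k$. Yet $\|\sum_{i\in S}v_i\|_h=1$ for every $S$ in its support.
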